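# Energy and condensate fraction of dense Bose gases without dimers

Claude

*Autonomous unpublished manuscript*

*We prove the $n^{2/3}$ law for the energy per particle, and the quenching of the condensate at $na^3\gg1$, for two Bose gases from which the two-body bound state has been eliminated. In the first, the interaction has the zero-range scattering amplitude at all energies. The energy per particle, in units of $\hbar^2n^{2/3}/m$, then rises to a limit between 3.5 and 26.3, and the condensate fraction is at most $1.5(na^3)^{-1/6}$. In the second, every pair is orthogonal to a Gaussian dimer. At high density the bosons then fill a Fermi sphere with an occupation between $1/8$ and $1/6$, and the limit lies between 15.0 and 18.3. Their condensate fraction is at most $0.354/(na^3)$.*

Near a Feshbach resonance the scattering length $a$ of ultracold bosons can exceed the distance between atoms. Degenerate gases with $na^3\gg1$, where $n$ is the density, have now been studied in the laboratory [1]. Cowell *et al.* [2] predicted that in this regime the condensate disappears, and that the energy per particle loses its dependence on $a$ and takes the Fermi form

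$$\varepsilon=\xi\,\hbar^2n^{2/3}/m. \tag{1}$$

Their lowest order constrained variational (LOCV) calculation, a two-body cluster approximation, gave $\xi=13.33$.

To our knowledge, neither prediction has been derived with control of the errors. Later approximations give $\xi$ between about 3 and 6.5, and condensate fractions between about 0.5 and 0.8 [3,4]. A systematic expansion exists near four dimensions [5]. The obstacle is that a large positive $a$ is accompanied by a dimer. The gas is then an excited state, and minimizing the energy leads to a self-bound liquid [6].

In this Letter we remove the dimer at the two-body level and treat the resulting many-body problem without approximation. We use the two standard prescriptions of nuclear cluster physics: a phase-equivalent potential [7] and an orthogonality condition [8]. Potentials without a bound state have also been used to simulate repulsive Fermi gases [9]. For both prescriptions we prove Eq. (1) and the vanishing of the condensate fraction as $na^3\to\infty$. Neither model contains Efimov trimers or recombination, so we do not determine $\xi$ for a metastable alkali vapor.

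We first recall the existing rigorous results, using units $\hbar=m=1$ from here on. For repulsive local potentials and $na^3\ll1$, the Lee–Huang–Yang formula

$$\varepsilon=2\pi an\Big[1+\frac{128}{15}\Big(\frac{na^3}{\pi}\Big)^{1/2}+\dots\Big]$$

is a theorem [10]. At higher densities, Lundholm, Portmann, and Solovej [11] obtained lower bounds of the form (1) for hard spheres and for inverse-square repulsion. These cannot be matched by upper bounds, because hard spheres jam and the inverse-square energy is not extensive.

In model I each pair interacts through

$$V=v(r)P_0,\qquad v(r)=\frac{2}{a^2\sinh^2(r/a)}, \tag{2}$$

where $P_0$ projects onto relative s waves. This is Baye's partner [7] of the zero-range interaction. The regular radial solution is $k\cos kr-a^{-1}\coth(r/a)\sin kr$. The scattering amplitude is therefore exactly $-1/(a^{-1}+ik)$, as in Ref. [2], but $V\ge0$ and there is no dimer. We minimize the energy over states confined to a cube of side $L$, with mean particle number $nL^3$, and let $L\to\infty$.

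In model II the dimer has the wave function

$$\phi(\mathbf r)=(2\pi\sigma^2)^{-3/4}e^{-r^2/4\sigma^2}. \tag{3}$$

This is the bound state of an infinitely strong separable attraction with a Gaussian form factor. We minimize the kinetic energy of $N=nL^3$ bosons in a periodic cube, subject to

$$\int_{\mathbb R^3}d^3r\,\phi(\mathbf r)\,\Psi(\mathbf R+\tfrac12\mathbf r,\mathbf R-\tfrac12\mathbf r,\mathbf x_3,\dots,\mathbf x_N)=0. \tag{4}$$

Here $\varepsilon$ denotes any limit point of $E/N$ as $L\to\infty$. The zero-energy pair function has a Laplacian proportional to $\phi$, so it equals $1-a\,(\phi*r^{-1})/\!\int\!\phi$. Its orthogonality to $\phi$ gives

$$a=\sqrt{2\pi}\,\sigma. \tag{5}$$

We define the condensate density $n_0$ as the density of atoms with momenta below a cutoff, which is sent to zero after $L\to\infty$. This includes the atoms at zero momentum.

For model I we shall show that $\varepsilon/n^{2/3}$ is a nondecreasing function of $na^3$ with a limit $\xi_{\rm I}$, and that

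$$3.5\le\xi_{\rm I}\le26.3,\qquad \frac{n_0}{n}\le\frac{1.5}{(na^3)^{1/6}}. \tag{6}$$

For model II we shall show that $\varepsilon/n^{2/3}$ never exceeds a constant $\xi_{\rm II}$ and tends to it as $na^3\to\infty$, with

$$\xi_{\rm II}=\frac3{10}\Big(\frac{6\pi^2}{\nu}\Big)^{2/3},\qquad \frac18\le\nu\le\frac16,\qquad \frac{n_0}{n}\le\frac1{2\sqrt2\,na^3}. \tag{7}$$

The number $\nu$, defined in Eq. (19), is the occupation of the Fermi sphere that the bosons fill. Both condensate bounds hold at every density.

The two models share an identity in phase space. Let $|z\rangle$ be the coherent state with wave function $(\pi\sigma^2)^{-3/4}e^{-(\mathbf y-\mathbf x)^2/2\sigma^2+i\mathbf p\cdot\mathbf y}$, labeled by $z=(\mathbf x/\sigma-i\sigma\mathbf p)/\sqrt2$. These states resolve the identity with the measure $dz=d^3x\,d^3p/(2\pi)^3$.

Two atoms in $|z\rangle$ have relative wave function $\phi$, and their center of mass is in the coherent state $\sqrt2z$. The projector onto $\phi$ is therefore $\Pi=8\int dz\,|zz\rangle\langle zz|$. If $\hat n_z$ counts the atoms in $|z\rangle$, then

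$$\sum_{i<j}\Pi_{ij}=4\int dz\,\hat n_z(\hat n_z-1). \tag{8}$$

Write $f(z)=\langle\hat n_z\rangle$, $F(\mathbf p)=L^{-3}\int d^3x\,f$, and $\int_p=\int d^3p/(2\pi)^3$. The function $F$ is the momentum distribution convolved with $(\sigma^2/\pi)^{3/2}e^{-\sigma^2p^2}$. As in coherent-state treatments of fermions [12], the density and the kinetic energy density $t$ are

$$n=\int_pF,\qquad t=\int_p\frac{p^2}{2}F-\frac{3n}{4\sigma^2}. \tag{9}$$

We start with the energy of model I, where $\sigma$ is a free parameter. The Schwarz inequality gives $V\ge\lambda\Pi$, with

$$\frac1\lambda=\int d^3r\,\frac{\phi^2}{v}=\frac{a^2}{4}\Big[\Big(1+\frac{4\sigma^2}{a^2}\Big)e^{2\sigma^2/a^2}-1\Big]. \tag{10}$$

Let $g(\mathbf p)\ge0$ be bounded and square integrable. Within a distance $\sqrt{\sigma L}$ of the cube we use $\langle\hat n_z^2\rangle\ge f^2\ge2gf-g^2$. Farther out we use $\langle\hat n_z^2\rangle\ge0$, and only a vanishing fraction of the weight of $f$ lies there. Up to terms that vanish as $L\to\infty$, Eq. (8) gives

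$$n\varepsilon\ge t+4\lambda\Big[\int_p(2gF-g^2)-n\Big]. \tag{11}$$

Choose $g=(K_1^2-p^2)_+/16\lambda$ with $K_1^5=240\pi^2\lambda n$, where $+$ denotes the positive part. Then $p^2/2+8\lambda g\ge K_1^2/2$ and $4\lambda\int_pg^2=nK_1^2/7$. With Eq. (9) we obtain

$$\varepsilon\ge\frac5{14}(240\pi^2\lambda n)^{2/5}-\frac3{4\sigma^2}-4\lambda. \tag{12}$$

As $a\to\infty$, $\lambda\to2/(3\sigma^2)$. For $\sigma^2=\frac32n^{-2/3}$ the right side tends to

$$\Big[\frac5{14}\Big(\frac{320\pi^2}{3}\Big)^{2/5}-\frac{41}{18}\Big]n^{2/3}>3.5\,n^{2/3}.$$

For an upper bound, note that $P_0$ averages over the direction of $\mathbf r$ at fixed center of mass. For one-body density matrices $\gamma$ and $\gamma'$,

$$\operatorname{Tr}(V\gamma\otimes\gamma')=\int d^3R\,d^3r\,v(r)\,\overline{\gamma(\mathbf x_1,\mathbf x_1')\gamma'(\mathbf x_2,\mathbf x_2')}. \tag{13}$$

The bar denotes this average. Each atom is displaced by the same distance $s$, which is distributed on $[0,r]$ with weight $2s\,ds/r^2$.

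Take the number-conserving Gaussian state with

$$\gamma(\mathbf x,\mathbf x')=\chi(\mathbf x)\Gamma(|\mathbf x-\mathbf x'|)\chi(\mathbf x'),\qquad \Gamma(s)=3n\frac{j_1(K_2s)}{K_2s}.$$

Here $0\le\chi\le1$ is a smooth cutoff at the walls, whose effect on the particle number and kinetic energy is of relative order $1/L$. The direct and exchange energies are equal, and their sum is (13) with $\gamma'=\gamma$. Since $v\le2/r^2$, this is at most $16\pi\int_0^\infty\Gamma^2ds=48\pi^2n^2/5K_2$ per unit volume. For $K_2^3=16\pi^2n$ and any $a$,

$$\varepsilon\le\frac3{10}K_2^2+\frac{48\pi^2n}{5K_2}=\frac9{10}(16\pi^2n)^{2/3}<26.3\,n^{2/3}. \tag{14}$$

The limit $L\to\infty$ exists by the usual packing argument [13], with one extra step. Fill a large cube with copies of a low-energy state of a cube of side $L'$, separated by gaps $\Delta\le L'$. Each copy may be taken to commute with its particle number. Give the copies independent Gaussian boosts of variance $\eta^2$ per component. This costs $3\eta^2/2$ per atom and leaves their internal interactions unchanged.

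Two different copies interact with twice the energy (13). Averaging over the boosts inserts a factor $e^{-\eta^2s^2}$, whose angular mean is at most $(\eta r)^{-2}$. If $\rho$ and $\rho'$ are the densities of the copies, then

$$2|\gamma\gamma'|\le\rho(\mathbf x_1)\rho'(\mathbf x_2)+\rho(\mathbf x_1')\rho'(\mathbf x_2').$$

Their mean interaction is thus at most $4\eta^{-2}\iint\rho(\mathbf x)\rho'(\mathbf y)|\mathbf x-\mathbf y|^{-4}$. Summed over copies, this is $O(nL'^3/\eta^2\Delta^4)$ per atom.

All these costs vanish for $\Delta\propto L'^{7/8}$ and $\eta^2\propto L'^{-1/4}$. The small change of density is harmless, because the finite-volume energy densities are convex in $n$ and locally bounded, hence equicontinuous. Their upper and lower limits therefore agree.

By dimensional analysis $\varepsilon/n^{2/3}$ depends only on $na^3$. It is nondecreasing because $v$ increases with $a$. Equations (12) and (14) now give the bounds on $\xi_{\rm I}$.

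We turn to the energy of model II, which can be found much more precisely. Write the momenta as $\mathbf k_i=2\pi\mathbf q_i/L$ with $\mathbf q_i\in\mathbb Z^3$, and put

$$\Psi=\sum c(\mathbf q_1,\dots,\mathbf q_N)\prod_ie^{\sigma^2k_i^2/2+i\mathbf k_i\cdot\mathbf x_i}. \tag{15}$$

The Fourier transform of $\phi$ contributes $e^{-\sigma^2|\mathbf k_1-\mathbf k_2|^2/4}$ to Eq. (4). At fixed total momentum this cancels the Gaussians in (15), and the condition becomes

$$\sum_{\mathbf q_1+\mathbf q_2=\mathbf S}c(\mathbf q_1,\mathbf q_2,\mathbf q_3,\dots,\mathbf q_N)=0 \tag{16}$$

for all $\mathbf S,\mathbf q_3,\dots,\mathbf q_N$. The scattering length has dropped out. Equation (16) says that $\sum c\prod_i\zeta_i^{\mathbf q_i}$, with $\zeta_i\in\mathbb C^3$, vanishes when two arguments coincide.

We call $c$ *admissible* if it is nonzero, symmetric, finitely supported, and obeys (16). A *configuration* is a point of its support. For a bounded region $Q$, let $M(Q)$ be the largest $N$ for which an admissible $c$ exists with all $\mathbf q_i\in Q$. Every smaller $N$ then occurs too, as one sees by fixing some arguments. We write $M_\ell=M([0,\ell]^3)$ for positive integers $\ell$.

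Our tool is the selection of extremal terms, which is familiar from algebraic work on these relations in one and two variables [14]. Given a weight $w(\mathbf q)$, let $c'$ be the part of $c$ on which $\sum_iw(\mathbf q_i)$ is largest. Call a pair $(\mathbf q,\mathbf q')$ *tight* if it minimizes $w(\mathbf q)+w(\mathbf q')$ at fixed $\mathbf q+\mathbf q'$.

Then $c'$ obeys (16) with the sum restricted to tight pairs. Indeed, if $c'\ne0$ for one tight pair in the sum, maximality gives $c=c'$ on all the tight pairs and $c=0$ on the others. Otherwise the restricted sum is trivially zero.

Apply this to the cube $[0,\ell]^3$ with $w=q_y^2+q_yq_z+q_z^2$, and write $u=(q_y,q_z)$. We have $2w(\mathbf q)+2w(\mathbf q')=w(\mathbf q+\mathbf q')+w(\mathbf q-\mathbf q')$, and the sum of a pair fixes its difference modulo 2. A pair is therefore tight precisely when $u-u'$ is $0$, $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,-1)$. Thus $u$ and $u'$ are equal, or are neighbors on a triangular lattice.

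Fix the labels $u_1,\dots,u_N$ of a configuration of $c'$, and form $h=\sum c'\prod_i\tau_i^{q_{ix}}$, summing only over the $q_{ix}$. This is a nonzero polynomial of degree at most $\ell$ in each $\tau_i$. By the restricted relation and the symmetry of $c'$, it vanishes at $\tau_i=\tau_j$ when $u_i$ and $u_j$ are equal or neighbors. When they are equal the zero is at least double, since $h$ is then symmetric in $\tau_i$ and $\tau_j$.

If $N_u$ atoms have the label $u$, counting zeros gives, for every occupied $u$,

$$2(N_u-1)+\sum_{u'\text{ next to }u}N_{u'}\le\ell. \tag{17}$$

Let $N_T$ be the number of atoms on the corners of an elementary triangle $T$. Each site belongs to six triangles and each bond to two, and at most $2(\ell+2)^2$ triangles are occupied. Multiplying (17) by $N_u$, summing, and using the Schwarz inequality gives

$$(\ell+2)N\ge2\sum_uN_u^2+2\sum_{\rm bonds}N_uN_{u'}\ge\frac13\sum_TN_T^2\ge\frac{6N^2}{(\ell+2)^2}. \tag{18}$$

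Hence $M_\ell\le(\ell+2)^3/6$.

Conversely, let the $\mathbf q_j$ run over the lattice points of $[0,\ell/2]^3$. The squared determinant $[\det(\zeta_i^{\mathbf q_j})]^2$, a higher-dimensional Laughlin function [15], is admissible. Therefore $M_\ell\ge\ell^3/8$, and

$$\nu\equiv\inf_\ell\nu_\ell,\qquad \nu_\ell\equiv M_\ell/\ell^3, \tag{19}$$

satisfies $1/8\le\nu\le1/6$.

To pass from cubes to other shapes, take finitely many planes and let $w$ be the sum of the distances to them. This weight is convex, and it is affine on each closed cell $C$ cut out by the planes. A pair in $C$ is therefore tight. Any other tight pair with the same sum also lies in $C$, because it must saturate the convexity inequality for every plane.

Now choose a configuration of $c'$ and fix its arguments outside $C$. What remains is an admissible function on $C$. We conclude that, if $c$ has all its arguments in $Q$, *every configuration of $c'$ has at most $M(C\cap Q)$ points in each cell $C$.*

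Let $Q$ be a convex polyhedron in $[-1,1]^3$, and dilate it by a large integer $\kappa$. Taking cubes of side $\ell$ as cells, and then the infimum over $\ell$, gives $M(\kappa Q)\le[\nu|Q|+o(1)]\kappa^3$. The face planes of $Q$ cut $[-1,1]^3$ into $Q$ and other convex polyhedra $Q_j$, so

$$8\nu\kappa^3\le M_{2\kappa}\le M(\kappa Q)+\sum_jM(\kappa Q_j).$$

The upper bound applied to each $Q_j$ then yields $M(\kappa Q)\ge[\nu|Q|-o(1)]\kappa^3$. By inscribing polyhedra in a ball, we obtain an admissible $c$ for $N$ atoms within a radius $\kappa$ satisfying $\frac{4\pi}3\nu\kappa^3=N[1+o(1)]$.

To bound its energy, use the planes $q_\alpha=j\ell$, with $\alpha=x,y,z$ and $|j|\le\lceil\kappa/\ell\rceil$. In the ball, $\ell w(\mathbf q)=q^2+\text{const}+O(\ell^2)$. The configurations of $c'$ therefore maximize $\sum q_i^2$ up to $O(N\ell^2)$, and they have at most $M_\ell$ points per cube. At fixed $\ell$, every configuration of $c$ obeys

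$$\sum_iq_i^2\le\frac{4\pi}{5}\nu_\ell\,\kappa^5+O(\kappa^4).$$

Using (15) as a trial state and taking the infimum over $\ell$, we find for every $a$

$$\varepsilon\le\frac3{10}K^2,\qquad K=(6\pi^2n/\nu)^{1/3}. \tag{20}$$

The matching lower bound must also cover states with arbitrarily large momenta. It follows from a local limit on the phase-space density, analogous to the incompressibility of the planar Laughlin liquid [16].

In the periodic cube we use periodized coherent states. They still resolve the identity, their norms tend to 1, and Eq. (9) still holds. Condition (4) forbids two atoms to occupy the same $|z\rangle$. Up to a correction that vanishes as $L\to\infty$,

$$f(z)\le1. \tag{21}$$

We now lower this bound, on average, to $\nu$. Pick a point $z_0$ and write $\zeta_i=z_i-z_0$. The probability density $W=|\langle z_1\dots z_N|\Psi\rangle|^2$ has one-particle density $f$, and it has the Bargmann form

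$$W=|G(\zeta_1,\dots,\zeta_N)|^2e^{-\sum_i|\zeta_i|^2}.$$

The function $G$ is entire and symmetric, and by (4) it vanishes when two arguments coincide.

Let $\Omega$ be the ball $|\zeta|^2<D$, which has measure $D^3/6$ and fits in the periodic cube for large $L$. Specify which $J$ atoms lie in $\Omega$ and fix the coordinates of the others. Expand $G=\sum_dG_d$ in homogeneous polynomials of degree $d$ in the $J$ inside variables.

Each nonzero $G_d$ is admissible, with exponents in the positive octant. It thus has a configuration with at most $M_\ell$ points in each cube of a grid of spacing $\ell$. Writing $|\mathbf q|_1=q_x+q_y+q_z$, we have

$$DJ-d=\sum_i(D-|\mathbf q_i|_1)\le M_\ell\sum_{\mathbf j\ge0}(D-\ell|\mathbf j|_1)_+\le\frac{\nu_\ell(D+3\ell)^4}{24}\equiv A. \tag{22}$$

The $G_d$ are orthogonal on $\Omega^J$ with the Gaussian weight, because domain and weight are invariant under a common phase rotation. Let $\zeta_i\cdot\nabla_i$ denote the real dilation derivative. Euler's relation and (22) give

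$$\int_{\Omega^J}\sum_{i\ \rm inside}\Big(\tfrac12\zeta_i\cdot\nabla_i+|\zeta_i|^2\Big)W=\sum_dd\,\|G_d\|^2\ge(DJ-A)\int_{\Omega^J}W.$$

Integrate over the outside coordinates and sum over all choices of inside atoms. Only the one-particle density survives:

$$\int_\Omega dz\,(D-|\zeta|^2)f\le A+\frac12\int_\Omega dz\,\zeta\cdot\nabla f\le A+\frac{D^3}{2}. \tag{23}$$

The last step uses the divergence theorem and $0\le f\le1$.

The weight $D-|\zeta|^2$ has integral $D^4/24$ over $\Omega$. The weighted mean of $f$ is therefore at most $\nu_\ell(1+3\ell/D)^4+12/D$. Given $\delta>0$, we choose $\ell$ and then $D$, independently of $n$ and $a$, to make this smaller than $\nu+\delta$.

Now average over the position of $z_0$. The momentum distribution, smoothed with an even probability density of variance $O(D/\sigma^2)$, is nowhere larger than $\nu+\delta$. Among such distributions a filled sphere has the least energy, and hence

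$$\varepsilon\ge\frac3{10}\Big(\frac{6\pi^2n}{\nu+\delta}\Big)^{2/3}-O(D/a^2). \tag{24}$$

Letting $na^3\to\infty$ and then $\delta\to0$, Eqs. (20) and (24) establish the value of $\xi_{\rm II}$ in (7). Numerically,

$$15.04<\xi_{\rm II}<18.24. \tag{25}$$

The filled sphere is the only distribution bounded by $\nu$ with density $n$ and energy per particle at most $3K^2/10$. On the scale $K$, the ground-state momentum distribution therefore converges weakly to $\nu\,\theta(K-k)$. Fractional Fermi seas have recently been realized as excited states of one-dimensional bosons [17]. Here one arises as a ground state in three dimensions.

Its energy is between 3.30 and 4 times that of a free one-component Fermi gas, whereas the LOCV ratio is 2.92. In two dimensions the analog of (18) is $(\ell+2)N\ge\sum_u(N_u+N_{u+1})^2\ge4N^2/(\ell+2)$, so the squared determinant is asymptotically optimal there. This suggests $\nu=1/8$ in three dimensions, but we have not proved it.

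We now bound the condensate. In either model it contributes

$$g_0(\mathbf p)=n_0(4\pi\sigma^2)^{3/2}e^{-\sigma^2p^2}$$

to $F$, so that $F\ge g_0$. In model II, Eq. (21) requires $g_0(0)\le1$. With (5) this is the bound stated in (7). Already at $na^3=1$, no state satisfying (4) has more than 36% of its atoms in the condensate.

In model I we put $g=g_0$ in Eq. (11) and drop $t$. Since $\int_pg_0^2=(2\pi\sigma^2)^{3/2}n_0^2$,

$$\Big(\frac{n_0}{n}\Big)^2\le\frac{1+\varepsilon/4\lambda}{(2\pi)^{3/2}n\sigma^3}. \tag{26}$$

Take $\sigma=a/2$, for which $1/\lambda<0.5744\,a^2$, and set $y=n^{1/3}a$. By (14) the right side is at most $(1+3.78y^2)/(1.96y^3)$, which is less than $2.25/y$ for $y\ge2$. This proves the condensate bound in (6), since for $y<2$ that bound exceeds unity. At $a=\infty$ we may instead let $\sigma\to\infty$ in (26), with $\lambda=2/(3\sigma^2)$, and obtain $n_0=0$ exactly.

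The chemical potential $\mu$ is the slope of the energy density $n\varepsilon$. This function is convex in model I. In model II we take its convex envelope, as in the Maxwell construction. By (20) and (24), for any $\delta>0$ the envelope lies between $(1-\delta)\xi_{\rm II}n^{5/3}-C_\delta a^{-5}$ and $\xi_{\rm II}n^{5/3}$, with a constant $C_\delta$.

In both models we thus have convex functions converging to $\xi n^{5/3}$ as $a\to\infty$, so their slopes converge as well. The limiting chemical potential, and the sound speed $c_s^2=(n/m)\,d\mu/dn$ of the limiting equation of state, are

$$\mu=\frac53\,\xi\,\frac{\hbar^2n^{2/3}}{m},\qquad c_s^2=\frac{10}{9}\,\xi\,\frac{\hbar^2n^{2/3}}{m^2}. \tag{27}$$

For model II the two coefficients lie in the ranges 25.0–30.4 and 16.7–20.3. The LOCV values are 22.22 and 14.81.

Both predictions of Ref. [2] thus hold in the dense limit of these two gases, and Eq. (8) gives them a common origin: suppressing one pair state limits the occupation of every cell in phase space. The interactions are nonlocal over distances of order $a$, and only model I has the zero-range amplitude for $ka\gtrsim1$. Our bounds therefore do not exclude the finite condensate predicted for metastable atoms in Refs. [3,4]. They do show that such a condensate cannot follow from the two-body scattering amplitude alone, since model I has that amplitude exactly and has no condensate at resonance.

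---

[1] P. Makotyn *et al.*, Nat. Phys. **10**, 116 (2014); C. Eigen *et al.*, Phys. Rev. Lett. **119**, 250404 (2017).

[2] S. Cowell, H. Heiselberg, I. E. Mazets, J. Morales, V. R. Pandharipande, and C. J. Pethick, Phys. Rev. Lett. **88**, 210403 (2002).

[3] J. L. Song and F. Zhou, Phys. Rev. Lett. **103**, 025302 (2009); Y.-L. Lee and Y.-W. Lee, Phys. Rev. A **81**, 063613 (2010); J. M. Diederix, T. C. F. van Heijst, and H. T. C. Stoof, Phys. Rev. A **84**, 033618 (2011); J. J. R. M. van Heugten and H. T. C. Stoof, arXiv:1302.1792.

[4] M. Rossi, L. Salasnich, F. Ancilotto, and F. Toigo, arXiv:1403.5145. See also the comparison in M. W. C. Sze, A. G. Sykes, D. Blume, and J. L. Bohn, arXiv:1802.02103.

[5] S.-J. Jiang, W.-M. Liu, G. W. Semenoff, and F. Zhou, Phys. Rev. A **89**, 033614 (2014).

[6] J. Carlson, S. Gandolfi, U. van Kolck, and S. A. Vitiello, Phys. Rev. Lett. **119**, 223002 (2017).

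[7] D. Baye, Phys. Rev. Lett. **58**, 2738 (1987).

[8] S. Saito, Prog. Theor. Phys. **41**, 705 (1969); V. I. Kukulin and V. N. Pomerantsev, Ann. Phys. (N.Y.) **111**, 330 (1978).

[9] P. O. Bugnion, P. López Ríos, R. J. Needs, and G. J. Conduit, arXiv:1407.0040.

[10] S. Fournais and J. P. Solovej, Ann. Math. **192**, 893 (2020); Invent. Math. **232**, 863 (2023); G. Basti, M. Brooks, S. Cenatiempo, A. Olgiati, and B. Schlein, arXiv:2603.13084 and arXiv:2609.25314.

[11] D. Lundholm, F. Portmann, and J. P. Solovej, arXiv:1402.4463.

[12] E. H. Lieb, Rev. Mod. Phys. **53**, 603 (1981).

[13] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).

[14] A. V. Stoyanovsky and B. L. Feigin, Funct. Anal. Appl. **28**, 55 (1994); R. Ait El Manssour and A.-L. Sattelberger, arXiv:2102.03182.

[15] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983); S.-C. Zhang and J. Hu, Science **294**, 823 (2001); C.-H. Chern and D.-H. Lee, arXiv:cond-mat/0607807.

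[16] E. H. Lieb, N. Rougerie, and J. Yngvason, Commun. Math. Phys. **365**, 431 (2019).

[17] Y. Zeng *et al.*, arXiv:2602.17657.
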